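# Phonon scattering bounds the chaotic dynamics of graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the maximum Lyapunov exponent (MLE) of a periodic graphene sheet in thermal equilibrium, for a planar Hamiltonian whose MLE has so far been known from simulations. We prove that, up to logarithms, the MLE does not exceed the largest golden-rule rate of three-phonon scattering, an explicit sum over harmonic modes. The bound holds for exponentially long times and assumes neither ergodicity nor random phases. For large sheets of energy density $h$ it is of order $h^{1/(2-\theta)}$, where $\theta$ measures the regularity of the three-phonon resonances. The value $\theta=1$ would give the observed linear law as an upper bound, and we prove that $\theta=1/65$ is admissible. Thermal chaos is therefore weaker, by a power of $h$, than the $h^{1/2}$ instability of a coherent optical vibration. We also account for the reported isotope effect.

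> Thermal vibrations change the stiffness of the bonds of graphene by an amount proportional to the square root of the energy. Simulations nevertheless show nearby trajectories separating at a much smaller rate, proportional to the energy itself. We establish the cancellation behind this difference directly from the equations of motion. Up to logarithmic factors, a perturbation of the thermal crystal cannot grow faster than phonons scatter.

## I. Introduction

The thermal and vibrational properties of graphene are often studied with classical force fields. Hillebrand, Many Manda, Kalosakas, Gerlach and Skokos [1] computed the MLE for the planar force field of Ref. [2] (see also Ref. [3]). For periodic sheets they fitted their data by

$$X_1(h)=\beta h+\gamma h^2, \tag{1}$$

where $h$ is the energy per atom. They also found a weak isotope effect and somewhat stronger chaos in nanoribbons.

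Analytical estimates of the MLE of lattices usually replace the variational equations by a stochastic model [4]. Such estimates have been tested extensively on Fermi–Pasta–Ulam chains [5]. For weakly interacting waves, kinetic calculations relate chaos to scattering rates [6–8]. These approaches rest on closure assumptions or on resummed perturbation series.

Rigorous bounds follow from the instantaneous stretching rate. A recent bound of this kind [9] does not vanish as $h\to0$. In a norm adapted to the harmonic motion, the same reasoning gives $h^{1/2}$ up to logarithms. We know of no published bound below this order for graphene.

The closest mathematical work concerns other equations. Black, Drogin and Hernández [10] controlled random Schrödinger propagators almost up to the kinetic time. They bounded the first Dyson term by the noncommutative Khintchine inequality and deduced the higher terms by subdividing time. Alama Bronsard, Hernández and Staffilani [11] adapted this idea to the Benjamin–Ono equation, using its integrability.

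We use the same idea, in a form resembling the sewing lemma [12], together with Stein's method for random matrices [13]. The new difficulty is that the random coefficients come from the nonlinear flow itself. We control them through the very tangent map that is being estimated, by transporting an integration by parts along the flow.

Section II introduces the model and the scattering rate. Section III states and proves the bounds and compares them with the simulations. Section IV summarizes the results and their limits.

## II. Hamiltonian model and analytical aspects

### A. Graphene lattice

We consider $N$ atoms of equal mass on a periodic honeycomb lattice, whose shortest period is $\ell\ge3$ lattice constants. Each bond and each bond angle contributes [1,2]

$$V_s(r)=D\big[e^{-a(r-r_0)}-1\big]^2,\qquad V_b(\phi)=\tfrac d2\big(\phi-\tfrac{2\pi}3\big)^2-\tfrac{d'}3\big(\phi-\tfrac{2\pi}3\big)^3 . \tag{2}$$

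In units of eV and Å, $D=5.7$, $a=1.96$, $r_0=1.42$, $d=7$ and $d'=4$. We set the mass to one and fix the center of mass, so that phase space has dimension $n=4(N-1)$. Constants $c,C>0$ depend only on the force field.

Let $u$ be the displacements, and let $(Bu)_i\in\mathbb R^6$ be the changes of the three bond vectors at atom $i$. The potential is a sum of site energies $v_i((Bu)_i)$ with $\nabla v_i(0)=0$. Its Hessian $K$ at equilibrium satisfies

$$c|Bu|^2\le\langle u,Ku\rangle\le C|Bu|^2 . \tag{3}$$

Indeed, a displacement of zero harmonic energy rotates each triple of bonds rigidly. Neighboring triples share a bond, so the displacement is a rigid motion. Hence the $4\times4$ dynamical matrix $K(k)$ is positive definite for $k\ne0$, only translations lie in its kernel at $k=0$, and the bulk and shear moduli are positive. This gives (3) in Fourier space.

The frequencies therefore obey $c|k|\le\omega(k)\le C$ in the Brillouin zone. By hexagonal symmetry the sound speeds are isotropic, and they satisfy $c_L>c_T>0$.

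### B. Governing equations and the scattering rate

Morse bonds can break, so the crystal is only metastable. We call *thermal crystal* the Gibbs measure at temperature $T<1$, in energy units, conditioned on

$$\mathcal C=\{\max_i|(Bu)_i|\le\delta_0\},$$

where $\delta_0$ is small and fixed. To leading order $h=2T$.

In the proofs we multiply the anharmonic part of each $v_i$ by a smooth cutoff, equal to one up to $\delta_0$ and to zero beyond $2\delta_0$. This changes nothing in $\mathcal C$, and we remove the cutoff at the end.

Put $\Omega=K^{1/2}$ and $x=(x',x'')=T^{-1/2}(\Omega u,\dot u)$. Then $H/T=\mathcal H=|x|^2/2+\mathcal N(x)$, where $\mathcal N$ is the anharmonic part, and

$$\dot x=A\nabla\mathcal H(x),\qquad A=J\Omega,\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}. \tag{4}$$

The flow $x_t=\Phi_t(x)$ preserves $\mu\propto e^{-\mathcal H}dx$, whose expectation we denote by $\mathbb E$. The harmonic flow $e^{tA}$ is orthogonal and commutes with $\Omega$ and $J$.

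By (3), $B\Omega^{-1}$ is bounded. Write $|x|_*=\max_i|(B\Omega^{-1}x')_i|$ and $q=\nabla\mathcal N$, and let $G(x)$ be the part of $\nabla^2\mathcal N(x)$ that is linear in $x$. For small $\delta_0$, Taylor's formula gives

$$
\begin{gathered}
\|\nabla^2\mathcal N\|\le\tfrac12,\qquad \|\nabla^2\mathcal N\|+\|G\|\le C\sqrt T|x|_*,\\
\|\nabla^2\mathcal N-G\|\le CT|x|_*^2,\qquad |q|\le C\sqrt{TN}\,|x|_*^2 .
\end{gathered} \tag{5}
$$

Moreover, $\nabla^2\mathcal N$ is Lipschitz with constant $C$.

A deviation vector $v=(\delta u,\delta\dot u)$ defines the finite-time MLE $\chi(t)=t^{-1}\ln(|v(t)|/|v(0)|)$. We study it through $U_t(x)=e^{-tA}\Omega^{-1/2}D\Phi_t(x)\Omega^{1/2}$, which solves

$$\dot U_t=Je^{-tA}\Omega^{1/2}\nabla^2\mathcal N(x_t)\Omega^{1/2}e^{tA}\,U_t,\qquad U_0=I. \tag{6}$$

First-order perturbation theory gives $U_t\approx I+JW_t(x)$, where

$$W_t(x)=\int_0^te^{-sA}\Omega^{1/2}G(e^{sA}x)\Omega^{1/2}e^{sA}\,ds . \tag{7}$$

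This matrix is symmetric and linear in $x$.

Choose orthonormal Bloch eigenvectors of $A$, with eigenvalues $-i\nu$, where $\nu=\pm\omega$. For any three of them, labelled $1,2,3$, write $\langle e_1,G(e_3)e_2\rangle=(T/N)^{1/2}V_{123}$. The vertex $V_{123}$ vanishes unless $k_1=k_2+k_3$ modulo the reciprocal lattice. It is bounded, since $B\Omega^{-1}$ maps normalized Bloch waves to waves of amplitude $O(N^{-1/2})$.

The golden-rule rate of mode 1, observed over a time $t$, is

$$\Gamma_1(t)=\frac{2\pi T}{N}\sum_{2,3}\omega_1\omega_2|V_{123}|^2\,\delta_t(\nu_1-\nu_2-\nu_3),\qquad \delta_t(\Delta)=\frac{2\sin^2(t\Delta/2)}{\pi t\Delta^2}. \tag{8}$$

This is a gross rate, in which absorption and emission are added. Let $\Gamma(\tau)$ be $T$ plus the supremum of (8) over all modes and all $t\le\tau$.

For a real orthonormal basis $(e_i)$ of phase space, the positive matrix $\sum_iW_t(e_i)^2$ commutes with lattice translations. In the Bloch basis it has blocks of size at most eight and diagonal entries $t\Gamma_1(t)$. Hence

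$$\Big\|\sum_iW_t(e_i)^2\Big\|\le8t\,\Gamma(\tau),\qquad t\le\tau. \tag{9}$$

## III. Analytical results

### A. Periodic graphene

Put $\mathcal L=\ln(N/T)$.

**Theorem 1.** *Let $\tau\ge1$ be a power of two such that $\Gamma=\Gamma(\tau)$ satisfies $\tau\Gamma\le c\mathcal L^{-6}$. In the thermal crystal, with probability at least $1-(T/N)^8$,*

$$\|U_\tau-I\|\le C\mathcal L\sqrt{\tau\Gamma},\qquad \|U_\tau-I-JW_\tau(x)\|\le C\mathcal L^4\tau\Gamma, \tag{10}$$

*and every deviation vector satisfies, for all $0<t\le e^{c/T}$,*

$$\chi(t)\le X_*+\frac{C\ln N}{t},\qquad X_*=C\mathcal L\sqrt{\Gamma/\tau}. \tag{11}$$

*For the largest admissible $\tau$,*

$$X_*\le C\mathcal L^4\,\Gamma(\tau).$$

Thus $X_*$ bounds the plateau of $\chi(t)$, which is what the simulations measure. For the Hamiltonian with the cutoff, (11) holds at all times and bounds the MLE itself. The Gibbs measure is a mixture of microcanonical ones. By Markov's inequality, the conclusions therefore hold with probability $1-(T/N)^4$ on each energy shell, apart from a set of shells of probability at most $(T/N)^4$.

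The energy dependence now reduces to a property of the harmonic crystal. Let $\nu_1(k),\dots,\nu_8(k)$ be the ordered signed frequencies at $k$. We call $\theta\in(0,1]$ *admissible* if

$$|\nu_i(k')|\;\mathrm{meas}\{k:\ |\nu_i(k')-\nu_j(k)-\nu_l(k'-k)|\le\delta\}\le C\delta^\theta \tag{12}$$

for all $k'$, all branches $i,j,l$ and all $\delta>0$.

**Theorem 2.** *If $\theta$ is admissible and $T\mathcal L^6\le c$, then (11) holds with*

$$X_*\le C\mathcal L^4\,T^{1/(2-\theta)}+C\mathcal L\,T^{1/2}\ell^{-\theta/2}. \tag{13}$$

*For the force field (2), $\theta=1/65$ is admissible. In particular, $X_*\le C\mathcal L^4h^{65/129}$ whenever $\ell\ge h^{-65/129}$.*

If $\theta=1$ is admissible, then (13) gives $X_*\le C\mathcal L^4h$ for $\ell\ge1/h$. This is the order of the leading term of (1).

### B. Tangent dynamics up to the scattering time

We prove Theorem 1. Let $p=\lceil C_0\mathcal L^2\rceil$, with $C_0$ large and chosen below, and let $\|\cdot\|_m$ denote the $L^m(\mu)$ norm. We take $c$ small enough that $p\tau\Gamma\le1$. Note that $\tau\le1/T$.

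**Thermal amplitudes.** Since $\nabla^2\mathcal H\ge1/2$, the measure $\mu$ satisfies a dimension-free logarithmic Sobolev inequality. Consequently, Lipschitz functions have Gaussian tails, and $\|f-\mathbb Ef\|_m\le C\sqrt m\,\||\nabla f|\|_m$ for $m\ge2$ [14].

If $O$ commutes with lattice translations and $\|O\|\le C$, then

$$\big\||Ox|_*\big\|_{4p}\le C\sqrt p,\qquad \big\||Oq|_*\big\|_{2p}\le Cp\sqrt T . \tag{14}$$

To see this, note that $\mathbb E|x|^2\le2\,\mathbb E\langle x,\nabla\mathcal H\rangle=2n$. The vector $O\,\mathbb Ex$ is translation invariant and has length at most $C\sqrt N$, so $|O\,\mathbb Ex|_*\le C$. The fluctuation of each coordinate has $L^{4p}$ norm at most $C\sqrt p$. Taking the maximum costs a factor $(CN)^{1/4p}\le C$, which proves the first bound.

The second bound follows in the same way from (5) and the first. Indeed, $|\mathbb Eq|\le Cp\sqrt{TN}$, and each relevant coordinate of $Oq$ has gradient at most $C\sqrt T|x|_*$. Inserting (14) in (7) gives

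$$\big\|\,\|W_t(Oq)\|\,\big\|_{2p}\le CpTt. \tag{15}$$

**A matrix inequality.** The next lemma adapts the usual proof of the noncommutative Khintchine inequality. It uses a bounded test function, so that a hypothesis failing on a rare event costs only a multiple of that event's probability.

**Lemma.** *Let $Z_1,\dots,Z_m$ be real symmetric $n\times n$ matrices with $\|\sum Z_i^2\|\le\sigma^2$, and put $Z(z)=\sum z_iZ_i$. Let $F,\tilde F:\mathbb R^n\to\mathbb R^m$ be Lipschitz, and let $M(x)$ be a bounded $n\times m$ matrix such that*

$$\mathbb E[\tilde F_i\varphi]=\mathbb E\langle Me_i,\nabla\varphi\rangle \tag{16}$$

*for all bounded Lipschitz $\varphi$. Let $0\le\psi\le1$ be Lipschitz, with $\|DF\,M\|\le\varepsilon^2$ wherever $\psi>0$. If*

$$\lambda\ge16\big(\sqrt p\,\varepsilon\sigma+\big\|\,\|Z(\tilde F-F)\|\,\big\|_{2p}\big),$$

*then*

$$\mu\big(\psi=1,\ \|Z(F)\|\ge\lambda\big)\le2^{1-p}+\frac{7m\sigma}{\lambda}\,\mathbb E|M^T\nabla\psi| . \tag{17}$$

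*Proof.* Set $X=Z(F)$, $Y=\mathrm{tr}(X/\lambda)^{2p}$ and $g=Y/(1+Y)$. Let $\Theta(X)=(2p)^{-1}\ln(1+Y)$, whose gradient is $\Theta'=\lambda^{-2p}X^{2p-1}/(1+Y)$. Then $\mathrm{tr}(X\Theta')=g$. By Hölder's inequality and $n^{1/p}\le e$, the trace norm of $\Theta'$ is at most $\sqrt e\,\lambda^{-1}g^{1-1/2p}$.

Apply (16) to $\varphi=\psi\,\mathrm{tr}(Z_i\Theta')$ and sum over $i$. With $S=DF\,M$,

$$\mathbb E\big[\psi\,\mathrm{tr}(Z(\tilde F)\Theta')\big]=\mathbb E\Big[\psi\sum_{i,j}S_{ji}\Theta''(Z_i,Z_j)\Big]+E_\psi,\qquad |E_\psi|\le\frac{\sqrt e\,m\sigma}{\lambda}\,\mathbb E|M^T\nabla\psi| .$$

The Hessian $\Theta''$ is the difference of two positive semidefinite forms. In an eigenbasis of $X$, with eigenvalues $\xi_r$, they are

$$\frac{\lambda^{-2p}}{1+Y}\sum_{r,s}Z_{rs}^2\,\frac{\xi_r^{2p-1}-\xi_s^{2p-1}}{\xi_r-\xi_s}\qquad\text{and}\qquad 2p\,(\mathrm{tr}\,Z\Theta')^2 .$$

Each is at most $2p\,\lambda^{-2p}\,\mathrm{tr}(Z^2X^{2p-2})/(1+Y)$. For the first this follows from the convexity of $\xi^{2p-2}$, and for the second from the Cauchy–Schwarz inequality.

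A positive semidefinite matrix $\mathsf G$ satisfies $|\mathrm{tr}(S\mathsf G)|\le\|S\|\,\mathrm{tr}\,\mathsf G$. Where $\psi>0$, the sum over $i,j$ is therefore at most $4ep\,\varepsilon^2\sigma^2\lambda^{-2}g^{1-1/p}$.

Write $Z(\tilde F)=X+Z(\tilde F-F)$ and $\bar g=\mathbb E[\psi g]\le1$. Hölder's inequality and the choice of $\lambda$ give

$$\bar g\le\tfrac14\bar g^{\,1-1/p}+|E_\psi|.$$

Thus either $\bar g\le2^{-p}$ or $\bar g\le2|E_\psi|$. Since $g\ge1/2$ when $\|X\|\ge\lambda$, (17) follows. ∎

**The first-order term.** Take $Z_i=W_t(e_i)$, $F=x$, $\tilde F=\nabla\mathcal H$, $M=I$ and $\psi=1$. Then (16) is ordinary integration by parts. By (9) and (15), there is a constant $C_1\ge1$ such that, for $t\le2^j\le\tau$,

$$\mu\big(\|W_t(x)\|>\varepsilon_j/2\big)\le2^{1-p},\qquad \varepsilon_j=C_1(p\Gamma2^j)^{1/2}. \tag{18}$$

**Integration by parts along the flow.** Let $\Pi$ project onto the modes in one frequency shell $\bar\omega\le\omega<2\bar\omega$. All frequencies lie in $[c/N,C]$, so there are at most $C\mathcal L$ dyadic shells. Define

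$$F=\Pi\big(e^{-sA}x_s-x\big),\qquad \tilde F=\Pi\big(e^{-sA}\nabla\mathcal H(x_s)-\nabla\mathcal H(x)\big).$$

Since $\mu$ is invariant, we may integrate by parts in the variable $x_s$. For every constant vector $z$ this gives

$$\mathbb E\big[\langle e^{sA}z,\nabla\mathcal H(x_s)\rangle\varphi(x)\big]=\mathbb E\big\langle D\Phi_s(x)^{-1}e^{sA}z,\nabla\varphi(x)\big\rangle .$$

Hence (16) holds on the range of $\Pi$, with $M=\Omega^{1/2}(U_s^{-1}-I)\Omega^{-1/2}\Pi$. On the other hand, $DF=\Pi\,\Omega^{1/2}(U_s-I)\Omega^{-1/2}$.

Either factor alone may be large, because of the acoustic modes. In the product the inner weights cancel, and the outer ones act on a single shell:

$$\|DF\,M\|\le\sqrt2\,\|U_s-I\|\,\|U_s^{-1}-I\| . \tag{19}$$

This is the estimate that closes the argument.

**Doubling the time.** Put

$$R_s=U_s-I-JW_s(x),\qquad \rho_j=C_2(j+1)\mathcal L\,p\Gamma2^j.$$

For $2^j\le\tau$ we have $j\le2\mathcal L$. Once $C_0,C_1,C_2$ are fixed, the hypothesis $\tau\Gamma\le c\mathcal L^{-6}$ with small $c$ ensures that $\rho_j\le\varepsilon_j/2$ and $\varepsilon_j\le1/4$.

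Let $\mathcal G_j$ be the event that

$$\|W_s(x)\|\le\varepsilon_j/2\quad\text{and}\quad\|R_s(x)\|\le\rho_j\qquad\text{for all integers }0\le s\le2^j,$$

and let $\eta_j=1-\mu(\mathcal G_j)$. On $\mathcal G_j$ we have $\|U_s-I\|\le\varepsilon_j$ for these $s$.

For $j=0$, (5) and (6) give

$$\|R_1\|\le C\int_0^1\big(T|x_s|_*^2+\sqrt T\,|x_s-e^{sA}x|_*\big)\,ds .$$

Since $x_s-e^{sA}x=\int_0^se^{(s-r)A}Aq(x_r)\,dr$, stationarity and (14) bound the $L^{2p}$ norm of the right side by $CpT$. Markov's inequality and (18) then give $\eta_0\le4\cdot2^{-p}$ for large $C_2$.

For the inductive step, use the identities

$$U_{s+t}(x)=e^{-sA}U_t(x_s)e^{sA}U_s(x),\qquad W_{s+t}(x)=W_s(x)+e^{-sA}W_t(e^{sA}x)e^{sA}.$$

They imply

$$
\begin{aligned}
\|R_{s+t}(x)\|\le{}&\|R_s(x)\|+\|R_t(x_s)\|+\|U_t(x_s)-I\|\,\|U_s(x)-I\|\\
&+\|W_t(x_s-e^{sA}x)\| .
\end{aligned} \tag{20}
$$

Let $s,t\le2^j$ be integers. If $x$ and $x_s$ lie in $\mathcal G_j$, the first three terms total at most $2\rho_j+\varepsilon_j^2$.

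For the last term, apply the Lemma in each shell, with $F,\tilde F,M$ as above. Take $Z_i=W_t(e^{sA}e_i)$, where $(e_i)$ is an orthonormal basis of the range of $\Pi$. Let $\zeta(x)$ be the maximum of $\|U_r(x)-I\|$ over integers $0\le r\le2^j$. Let $\psi$ equal one for $\zeta\le\varepsilon_j$, vanish for $\zeta\ge2\varepsilon_j$, and be linear in $\zeta$ in between.

By (19) we may take $\varepsilon=4\varepsilon_j$, and by (9) we may take $\sigma^2=8\Gamma2^j$. Also $\tilde F-F=\Pi(e^{-sA}q(x_s)-q(x))$, so (15) and stationarity bound the $L^{2p}$ term by $CpT2^j$. Therefore $\lambda=CC_1p\Gamma2^j$ is allowed.

It remains to estimate the last term of (17). Almost everywhere, $\nabla\psi$ vanishes unless $\varepsilon_j<\zeta<2\varepsilon_j$, and this event lies outside $\mathcal G_j$. On it, (6) gives $\|U_r^{\pm1}\|\le C$ for all real $r\in[0,2^j]$. Hence $\|M\|$ and $\|D\Phi_r\|$ are at most $C\sqrt N$. Differentiating (6) with respect to $x$ and using variation of constants gives $|\nabla\zeta|\le C\tau\sqrt N$. Since $\lambda,\varepsilon_j\ge T$, the right side of (17) is at most $2^{1-p}+(N/T)^C\eta_j$.

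Outside these exceptional events, summing over the shells in (20) yields

$$\|R_{s+t}\|\le2\rho_j+\varepsilon_j^2+CC_1\mathcal L\,p\Gamma2^j\le\rho_{j+1},$$

provided that $C_2$ is large in terms of $C_1$. A union bound over $s$, $t$ and the shells, together with (18), gives

$$\eta_{j+1}\le(N/T)^{C_3}(\eta_j+2^{-p}).$$

The exponent $C_3$ does not depend on $C_0,C_1,C_2$. There are at most $2\mathcal L$ steps, so a large $C_0$ gives $\eta_{j_*}\le(T/N)^{10}$ at the final level $2^{j_*}=\tau$. This proves (10) under $\mu$.

**Long times.** Divide the trajectory into blocks of length $\tau$, and call a block good if it starts in $\mathcal G_{j_*}$. The logarithm of the norm of $\Omega^{-1/2}D\Phi\,\Omega^{1/2}$ is at most $\varepsilon_{j_*}$ over a good block, and at most $C$ over an initial part of one. Over a bad block it is at most $C\tau$.

Apply the maximal ergodic inequality, which requires only invariance of $\mu$. Outside an event of probability $\eta_{j_*}/T$, every initial string of blocks contains a fraction at most $T$ of bad ones. Returning to the Euclidean norm of $v$ costs a factor $CN$. Hence

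$$t\chi(t)\le t\,(\varepsilon_{j_*}/\tau+CT)+C\ln N$$

for all $t$. Since $T\le\Gamma\le\sqrt{\Gamma/\tau}$, this is (11).

For the largest admissible $\tau$, the inequality $\delta_{2t}\le2\delta_t$ gives $\Gamma(2\tau)\le2\Gamma(\tau)$. Thus $\tau\Gamma\ge c\mathcal L^{-6}/4$, and $X_*\le C\mathcal L^4\Gamma$.

Finally we remove the cutoff. On a unit time interval, $|x_s|_*\le|x|_*+\int_0^1|\dot x_r|_*\,dr$. The coordinates involved have bounded means and Gaussian tails. By stationarity and Jensen's inequality, the probability of being outside $\mathcal C$ during this interval is at most $CNe^{-c'/T}$ for some $c'>0$.

Since $T\mathcal L^6\le c$, the trajectory stays in $\mathcal C$ up to time $e^{c/T}$, except with probability $(T/N)^{10}$. The original and modified flows then coincide, and so do their tangent maps. Conditioning $\mu$ on $\mathcal C$ completes the proof of Theorem 1. ∎

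### C. Three-phonon resonances

We prove Theorem 2, starting with (13). The frequencies are Lipschitz in $k$, being singular values of a smooth matrix. The allowed wave vectors form a grid with cells of diameter $O(1/\ell)$. Thus (12) holds for the normalized counting measure on this grid, with $\delta$ replaced by $\delta+C/\ell$.

Using $\delta_t(\Delta)\le Ct/(1+t^2\Delta^2)$ and summing over dyadic ranges of $|\Delta|$, we obtain

$$\Gamma(\tau)\le CT\big(\tau^{1-\theta}+\tau\ell^{-\theta}\big).$$

Theorem 1 therefore applies with $\tau$ comparable to a small multiple of

$$\min\big\{(\mathcal L^6T)^{-1/(2-\theta)},\ (\mathcal L^6T)^{-1/2}\ell^{\theta/2}\big\}.$$

It gives $X_*\le C\mathcal L^{-2}/\tau$, which implies (13).

To find an admissible $\theta$, we show that $Q(\nu,k)=\det(\nu^2-K(k))$ is irreducible. Here $Q$ is regarded as a polynomial in $\nu$ whose coefficients are Laurent polynomials in the two Bloch phases $z_1,z_2$. Liu [15] used irreducibility to exclude overlaps between a band and its translates. We need a quantitative version of that principle.

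**The dispersion polynomial.** Let $\mathbf n_1,\mathbf n_2,\mathbf n_3$ be the unit bond vectors, let $\perp$ denote rotation by $\pi/2$, and set

$$\kappa=2Da^2\approx43.79,\qquad b=d/r_0^2,\qquad \kappa'=6b\approx20.83,$$

$$\kappa_-=\kappa-\kappa',\qquad \kappa_0=\tfrac32(\kappa+\kappa').$$

With $w_j=e^{ir_0k\cdot\mathbf n_j}$, define

$$f=\sum_jw_j,\qquad \mathbf s=\sum_jw_j\mathbf n_j,\qquad \mathbf M=\sum_jw_j\big(\kappa\,\mathbf n_j\mathbf n_j^T+\kappa'\,\mathbf n_j^\perp\mathbf n_j^{\perp T}\big).$$

If the bonds at an atom rotate by angles $\vartheta_j$, its harmonic bending energy is $\frac d2(3\sum|\vartheta_j|^2-|\sum\vartheta_j|^2)$. Writing $\mathbf g=\mathbf s^\perp$, we find

$$K(k)=\begin{pmatrix}\kappa_0-b\,\mathbf g\mathbf g^*&-\mathbf M\\-\bar{\mathbf M}&\kappa_0-b\,\bar{\mathbf g}\mathbf g^T\end{pmatrix}.$$

Put $y=\kappa_0-\nu^2$. Expanding the determinant in the two rank-one terms gives

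$$
\begin{aligned}
Q={}&y^4-y^2\,\mathrm{tr}\,\mathbf M\bar{\mathbf M}+|\det\mathbf M|^2-2by\big(y^2|\mathbf s|^2-|\mathbf M\mathbf s|^2\big)\\
&+b^2\big(y^2|\mathbf s|^4-|\mathbf s^T\mathbf M\mathbf s|^2\big).
\end{aligned} \tag{21}
$$

The Laurent polynomials invariant under the hexagonal point group form the polynomial ring generated by $I_1=|f|^2$ and $I_2=\mathrm{Re}f^3$. This is the theorem on exponential invariants for the Weyl group of type $G_2$ [16].

From $w_1w_2w_3=1$ we have $w_j^2=fw_j-\bar f+\bar w_j$, and we obtain

$$
\begin{gathered}
|\mathbf s|^2=\tfrac12(9-I_1),\qquad \mathbf s^T\mathbf s=f^2-3\bar f,\\
\mathbf M\mathbf s=\kappa f\,\mathbf s+\tfrac32\kappa_-\bar{\mathbf s},\qquad \det\mathbf M=\kappa\kappa'f^2+\tfrac34\kappa_-^2\bar f .
\end{gathered}
$$

The trace in (21) depends only on $I_1$. Hence $Q$ has degree one in $I_2$, with coefficient

$$b\kappa\big[9\kappa_-^2+6\kappa_-y+b\,(6\kappa I_1-3\kappa_-|\mathbf s|^2)\big]. \tag{22}$$

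Suppose that $Q$ factors in $\mathbb C[y,I_1,I_2]$. One factor is then independent of $I_2$ and monic in $y$, and it divides (22). The root of (22) in $y$ would thus be a root of $Q$ for every $k$. At $k=0$ that root is $-\frac32(\kappa_-+\kappa\kappa'/\kappa_-)\approx-94.0$, whereas the roots of $Q$ are $\pm\kappa_0\approx\pm96.9$. So no such factorization exists.

Now factor $Q$ into irreducible factors, monic in $\nu$, without imposing any symmetry. At $(\nu,k)=(0,0)$ the lowest Taylor term of $Q$ is proportional to

$$(\nu^2-c_L^2|k|^2)(\nu^2-c_T^2|k|^2).$$

These quadratic forms are irreducible and distinct. Exactly one factor of $Q$ therefore has a lowest term divisible by the first of them.

By uniqueness, this factor is invariant under the point group and has a definite parity in $\nu$. It is even, since $\nu$ does not divide $Q$. The factor and its cofactor thus belong to $\mathbb C[y,I_1,I_2]$, so the factor is all of $Q$.

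**The measure of near resonances.** Fix $k'$ in the Brillouin zone and $E=\nu_i(k')\ne0$. (For $E=0$, (12) is trivial.) Define

$$\mathcal R(k)=\prod_{j,l=1}^8\big(\nu_j(k)+\nu_l(k'-k)-E\big).$$

This is symmetric in each set of roots, so it is a Laurent polynomial in $z_1,z_2$.

Only first and second neighbors interact. In a periodic gauge, the entries of $K$ therefore have degree at most one in each $z_r^{\pm1}$. Each frequency grows at most like $|z_r|^{\pm1/2}$ as $z_r$ tends to infinity or zero. Hence $\mathcal R$ has degree at most 32 in each $z_r^{\pm1}$.

Since $Q$ is even in $\nu$ and in $k$,

$$\mathcal R(k)=E^8\prod_{j=1}^8Q_1(\nu_j(k),k),\qquad Q_1=\frac{Q(\nu-E,k-k')-Q(\nu,k)}{E}.$$

The polynomial $Q_1$ has degree seven in $\nu$, with leading coefficient $-8$. Its coefficients are uniformly bounded because $|k'|\le C|E|$.

Every member of the compact closure of this family has degree seven, and is therefore coprime to the irreducible $Q$. Its resultant with $Q$ is a nonzero Laurent polynomial. By continuity and compactness, the largest coefficient of $\mathcal R$ has modulus $\varrho\ge cE^8$.

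Consider a polynomial of degree at most 64 in one variable, whose largest coefficient has modulus $\varrho$. Factorization shows that it has modulus at most $\delta$ on a subset of the unit circle of measure at most $C(\delta/\varrho)^{1/64}$. In particular, the integral of its modulus to the power $-1/65$ is at most $C\varrho^{-1/65}$.

Apply the first statement to $\mathcal R$ in the variable $z_1$. Apply the second, in $z_2$, to the coefficient of $\mathcal R$ that contains the largest term. This gives

$$\mathrm{meas}\{|\mathcal R|\le\delta\}\le C(\delta/E^8)^{1/65}.$$

On the set in (12) we have $|\mathcal R|\le C\delta$, because all factors of $\mathcal R$ are bounded. Multiplying by $|E|$ proves (12) with $\theta=1/65$, and with it Theorem 2. ∎

### D. Coherent excitations and comparison with the simulations

The improvement over $h^{1/2}$ depends on the thermal initial conditions. To see this, consider the parametric decay of the zone-center optical mode, the classical form of the Klemens process [17].

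On a sheet of $L\times L$ cells, displace the rows of atoms perpendicular to $\mathbf n_1$ rigidly along $\mathbf n_1$. By symmetry these motions form an invariant subsystem, a chain with two alternating springs. Expanding (2), their second and third derivatives are

$$
\begin{aligned}
\kappa_1&=\kappa\approx43.79, & g_1&=-3a\kappa\approx-257.5,\\
\kappa_2&=\frac\kappa2+9b\approx53.14, & g_2&=\frac{g_1}4+\frac{9\kappa}{4r_0}-\frac{27d-9\sqrt3\,d'}{r_0^3}\approx-39.2 .
\end{aligned}
$$

Here $\kappa_1+\kappa_2=\kappa_0$. In the optical periodic orbit the two springs have extensions $\pm s(t)$, with frequency $\sqrt{2\kappa_0}$ and amplitude $s_0=2\sqrt{h/\kappa_0}$ to leading order.

The acoustic branch $\omega^2=\kappa_0-|\kappa_1+\kappa_2e^{ik}|$ has half that frequency at $\cos k\approx-0.514$. At this point

$$\frac{d\omega^2}{ds}=g_1\frac{\partial\omega^2}{\partial\kappa_1}-g_2\frac{\partial\omega^2}{\partial\kappa_2}\approx0.660\,g_1-0.368\,g_2\approx-156 .$$

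First-order Floquet theory gives the exponent

$$\frac{s_0}{4\omega}\left|\frac{d\omega^2}{ds}\right|\approx1.13\,h^{1/2}.$$

This holds as $h\to0$ with $L\sqrt h\to\infty$, when the detuning of the nearest allowed wave vector is negligible. No bound valid for every small-amplitude orbit can therefore improve on $h^{1/2}$.

The isotope effect follows from rescaling time: for a pure isotope of mass $m$, the MLE at fixed energy is exactly proportional to $m^{-1/2}$. The $^{12}$C coefficients of Ref. [1], $\beta=0.01447$ and $\gamma=0.00951$, then predict $0.01390$ and $0.00914$ for $^{13}$C. The reported values are $0.01389\pm0.00004$ and $0.00921\pm0.00007$.

A comparison of absolute rates needs care with units. The time unit formed from eV, Å and amu is $t_0=10.18$ fs, and the optical period of this model for $^{12}$C is $15.9$ fs. The integration step quoted in Ref. [1], $0.06$ ps, would span almost four periods. Likewise, the thermal velocity at $h=0.01$ eV is $0.02$ Å$/t_0$, or $2$ Å/ps, whereas the quoted order is $10^{-2}$ Å/ps.

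Both discrepancies disappear if the unit denoted there by ps is $t_0$. We infer this from the printed numbers only. With this reading, the Lyapunov time at $h=0.05$ eV is about 14 ps, or 860 optical periods, well below the reported $10^4$ oscillations.

## IV. Summary and concluding remarks

We proved that, up to logarithms, the MLE of thermal graphene is bounded by its largest three-phonon scattering rate. We also proved that first-order perturbation theory describes the full tangent map almost up to the corresponding scattering time. The nonlinear problem is thereby reduced to the harmonic sum (8). For the actual force field, this gives a power of the energy strictly smaller in size than the instability of coherent motion.

The linear law (1) is not established unconditionally. Our exponent $\theta=1/65$ comes from a degree count and is probably far from optimal. Ordinary van Hove singularities cost only a logarithm in (12) with $\theta=1$. A cubic cusp on a resonance would limit $\theta$ to $5/6$, which corresponds to $h^{6/7}$ in (13). We have not determined which singularities occur.

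We give no lower bound on the thermal MLE, and our constants are not meant to reproduce $\beta$. Nanoribbons also remain open. Their soft bending modes destroy the uniformity of (3), and their edges break the translation invariance used in (14).

## Data availability

No numerical data were generated in this work.

## References

1. M. Hillebrand, B. Many Manda, G. Kalosakas, E. Gerlach and Ch. Skokos, "Chaotic dynamics of graphene and graphene nanoribbons," arXiv:2003.09296 (2020).
2. G. Kalosakas, N. N. Lathiotakis, C. Galiotis and K. Papagelis, J. Appl. Phys. **113**, 134307 (2013).
3. M. Hillebrand, "Chaotic dynamics of polyatomic systems with an emphasis on DNA models," arXiv:2102.11020 (2021).
4. L. Casetti, R. Livi and M. Pettini, Phys. Rev. Lett. **74**, 375 (1995).
5. G. Benettin, S. Pasquali and A. Ponno, arXiv:1801.05199 (2018).
6. D. Stanford, "Many-body chaos at weak coupling," arXiv:1512.07687 (2015).
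7. S. Grozdanov, K. Schalm and V. Scopelliti, "Kinetic theory for classical and quantum many-body chaos," arXiv:1804.09182 (2018).
8. T. Bilitewski, S. Bhattacharjee and R. Moessner, "Classical many-body chaos with and without quasiparticles," arXiv:2011.04700 (2020).
9. S. Das, "Geometry- and inertia-limited chaotic growth in classical many-body systems," arXiv:2602.21149 (2026).
10. A. Black, R. Drogin and F. Hernández, "Tail bounds for the Dyson series of random Schrödinger equations," arXiv:2502.02566 (2025).
11. Y. Alama Bronsard, F. Hernández and G. Staffilani, "On the wave kinetic dynamics of the Benjamin–Ono equation," arXiv:2612.33464 (2026).
12. M. Gubinelli, J. Funct. Anal. **216**, 86 (2004).
13. L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp, "Matrix concentration inequalities via the method of exchangeable pairs," arXiv:1201.6002 (2012).
14. S. Aida and D. Stroock, Math. Res. Lett. **1**, 75 (1994); D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Ch. 5.
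15. W. Liu, "Bloch varieties and quantum ergodicity for periodic graph operators," arXiv:2210.10532 (2022).
16. N. Bourbaki, *Lie Groups and Lie Algebras*, Ch. VI, §3.4.
17. P. G. Klemens, Phys. Rev. **148**, 845 (1966).
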